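\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\BUnit}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Integer programs with few constraints in small space]{Feasibility of integer programs with few constraints in polynomial space and time $(m\Delta_1)^{O(m)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
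{\small
\begin{quote}
\noindent{\sc Abstract.} Let $A$ be an integer $m\times n$ matrix with entries at most $\Delta_1$ in absolute value. Dynamic programming finds a non-negative integer solution of $Ax=b$ in time $(m\Delta_1)^{O(m)}$ times a polynomial, but it needs memory of the same order. The polynomial-space algorithm of Rohwedder and W\k{e}grzycki has an extra factor $\log m+\log\log\Delta_1$ in the exponent. We remove this factor for the feasibility problem and for objective functions with polynomially bounded coefficients. The resulting dependence on $m$ is optimal under the Exponential Time Hypothesis. The algorithm is deterministic, and its work space is polynomial in $m$, $\log n$, $\log\Delta_1$ and $\log\|b\|_\infty$. Hence it also applies to programs with exponentially many implicit columns.

The main tool is the one-variable exponential series of a group system, which Gribanov, Shumilov and Malyshev used to count integer points. We turn it into a small-space optimization routine for group relaxations and obtain an exact solution by averaging relaxed ones. For arbitrary objective functions we obtain an approximation scheme, but not an exact algorithm with the same time bound.
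\end{quote}
}

\section{Introduction}

Subsection \ref{brief_subs} summarizes the results, and Subsection \ref{defs_subs} fixes the notation. The problem and the main theorem are stated in Subsection \ref{problem_subs}. Subsection \ref{comparison_subs} discusses earlier work and states an intermediate result, Theorem \ref{multiple_th}. Subsection \ref{aux_subs} collects elementary facts about the columns of an integer matrix. The two theorems are proved in Sections \ref{multiple_sec} and \ref{main_sec}.

\subsection{Brief overview of the results}\label{brief_subs}

Consider a system in the standard form
\begin{equation}\label{system}
Ax=b,\qquad x\in\ZZ^n_{\ge 0},
\end{equation}
where $A\in\ZZ^{m\times n}$ has rank $m$ and $b\in\ZZ^m$. Let $\Delta_1$ and $\Delta$ be the largest absolute values of an entry and of an $m\times m$ minor of $A$, respectively.

Up to factors polynomial in the input size, \eqref{system} can be solved in time $(m\Delta_1)^{O(m)}$ with exponential memory \cite{EW,JR}. With polynomial memory, the best bound that we know is
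\begin{equation}\label{rw_bound}
(m\Delta_1)^{O(m(\log m+\log\log\Delta_1))},
\end{equation}
due to Rohwedder \& W\k{e}grzycki \cite{RW}. This leaves open whether the running time of dynamic programming can be reached in polynomial space. We show that it can: up to polynomial factors, \eqref{system} is solvable in polynomial space and time
$$
(2m+\log_2\Delta)^{O(m)}\cdot\Delta^2 .
$$
This has the following consequences:
\begin{itemize}
\item The polynomial-space time bound $(m\Delta_1)^{O(m)}$ holds for feasibility, and for minimizing $c^\top x$ when $\|c\|_\infty$ is polynomial in the input size and in $(m\Delta_1)^m$.
\item For arbitrary $c$, the same bound times $\varepsilon^{-3}$ gives a solution whose error is at most $\varepsilon$ times the additive integrality gap.
\item The work space is polylogarithmic in $n$. This gives polynomial-space algorithms for configuration programs, such as cutting stock and graph multicolouring.
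\end{itemize}

\subsection{Definitions and notation}\label{defs_subs}

The columns of $A$ are $a_1,\dots,a_n$. We write $\|x\|_0$ for the number of non-zero components of $x$, $\BUnit$ for the all-ones vector, and $x^+$ for the vector with components $\max\{x_i,0\}$. Put
$$
\gamma=\max\{\Delta_1,\|b\|_\infty\},\qquad \varphi=m+\log_2(2n\gamma).
$$
A rational number, vector or matrix is \emph{short} if its encoding length is $\varphi^{O(1)}$. By Hadamard's inequality, $\Delta\le(\sqrt m\,\Delta_1)^m$, so $\Delta$ is short. The full input size is denoted by $I$.

\begin{definition}
Let $V=(v_1,\dots,v_r)$ be linearly independent vectors in $\RR^m$. For $z\in\spn V$, let $\xi(z)\in\RR^r$ be the vector of coordinates, so that $z=\sum_i\xi_i(z)v_i$. Put
$$
\Pi_V=\{z\in\spn V\colon\|\xi(z)\|_\infty\le1\}.
$$
We call $V$ a \emph{frame} of a set $\SC\subset\RR^m$ if all $v_i$ belong to $\SC$ and $\SC\subseteq2\Pi_V$.
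\end{definition}

\subsection{Formal statement of the problem and of the results}\label{problem_subs}

\begin{problem}\label{main_prob}
Given $A\in\ZZ^{m\times n}$ of rank $m$ and $b\in\ZZ^m$, find a solution of \eqref{system} or report that there is none.
\end{problem}

\begin{theorem}\label{main_th}
Problem \ref{main_prob} can be solved by a deterministic algorithm with work space $\varphi^{O(1)}$ and running time
$$
(2m+\log_2\Delta)^{O(m)}\cdot\Delta^2\cdot n^2\cdot\varphi^{O(1)} .
$$
\end{theorem}

For $c\in\ZZ^n$, let $\OPT$ be the minimum of $c^\top x$ subject to \eqref{system}, and let $\LP$ be the minimum of the linear relaxation.

\begin{corollary}\label{main_cor}
There are deterministic algorithms with the following bounds.
\begin{enumerate}
\item Problem \ref{main_prob} is solvable in time $(2m\Delta_1)^{O(m)}n^2\varphi^{O(1)}$ and space $\varphi^{O(1)}$.
\item Let $C=\max\{1,\|c\|_\infty\}$. An optimal solution can be found, or infeasibility or unboundedness detected, in time $(2m\Delta_1)^{O(m)}C^3n^2\varphi^{O(1)}$ and space $(\varphi+\log_2 C)^{O(1)}$.
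\item Let $c$ be arbitrary, $\OPT$ finite and $1/\varepsilon$ a positive integer. A solution of \eqref{system} with
$$
c^\top x\le\OPT+\varepsilon\cdot(\OPT-\LP)
$$
can be found in time $(2m\Delta_1)^{O(m)}\varepsilon^{-3}\poly(I)$ and space $\poly(I,\log(1/\varepsilon))$.
\end{enumerate}
\end{corollary}

The next corollary concerns two problems in which the matrix is too large to be written down. Here $I$ is the size of the original instance, with all numbers in binary.

\begin{corollary}\label{implicit_cor}
The following problems are solvable in space $\poly(I)$.
\begin{enumerate}
\item Cutting stock, that is, bin packing with $m$ item sizes and given multiplicities, in time $(2mh)^{O(m)}\poly(I)$. Here $h$ is the bin capacity divided by the smallest size, rounded down.
\item Multicolouring of an $m$-vertex graph with the minimum number of colours, in time $(2m)^{O(m)}\poly(I)$. Here vertex $i$ must receive $b_i$ colours, and adjacent vertices must receive disjoint sets of colours.
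\end{enumerate}
\end{corollary}

\begin{remark}
All time bounds count bit operations. The input is read-only and is not counted as work space. The matrix is accessed only by requesting its $j$-th column, at a cost of $\varphi^{O(1)}$ per request. A solution is output as the list of its non-zero components.
\end{remark}

\begin{remark}
The bound \eqref{rw_bound} holds for exact optimization with an arbitrary vector $c$, and we do not improve it in that generality. Exact optimization with exponentially large costs, in polynomial space and time $(m\Delta_1)^{O(m)}\poly(I)$, remains open. We also do not treat upper bounds on the variables; see \cite{CMZ} for recent progress on the time complexity of that problem.
\end{remark}

\subsection{Comparison with earlier works}\label{comparison_subs}

Papadimitriou \cite{Pap} gave a pseudopolynomial algorithm for fixed $m$. The time bound $(m\Delta_1)^{O(m)}$ is due to Eisenbrand \& Weismantel \cite{EW}, and Jansen \& Rohwedder \cite{JR} lowered the constant in the exponent. For algorithms parameterized by $\Delta$, see \cite{Komlos}. These algorithms store large dynamic programming tables.

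Knop, Pilipczuk \& Wrochna \cite{KPW} showed that the Exponential Time Hypothesis excludes the time $2^{o(m\log m)}\poly(I)$ for Problem \ref{main_prob}, already for $0/1$ matrices. So the dependence on $m$ in Corollary \ref{main_cor} is optimal up to the constant in the exponent, whatever the memory.

Saving space by extracting coefficients with roots of unity is due to Lokshtanov \& Nederlof \cite{LN}; see also Kane \cite{Kane} and Hirai, Oshiro \& Tanaka \cite{HOT}. For non-negative $A$, this solves \eqref{system} in time $O(\|b\|_\infty)^{O(m)}\poly(I)$. The proximity theorem of \cite{EW} only reduces $\|b\|_\infty$ to $(m\Delta_1)^{O(m)}$, so this route gives an exponent of order $m^2$.

Gribanov, Shumilov \& Malyshev \cite{GSM} count the solutions in time polynomial in $\Delta$, $n$ and a bound on the number of vertices. They describe each vertex cone by an equation in an Abelian group of order at most $\Delta$. They then compute, by a recurrence over the group, an exponential series in a single variable with small integer exponents. The vertex bound is $\binom nm$ in general, and the newer counting algorithm of \cite{DDHSW} also has a factor $n^m$. Since $A$ can have $(2\Delta_1+1)^m$ distinct columns, the exponent is again of order $m^2$. Table \ref{comparison_tab} lists these bounds.

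\begin{table}[h!]
\centering
\small
\begin{tabular}{||c|c|c|c||}
\hline
time & space & objective & source\\
\hline
$(m\Delta_1)^{O(m)}$ & exponential & arbitrary & \cite{EW,JR}\\
\hline
$(n\Delta_1)^{O(m)}$ & exponential & counting & \cite{GSM,DDHSW}\\
\hline
$\|b\|_\infty^{O(m)}$, for $A\ge0$ & polynomial & counting & \cite{LN,HOT}\\
\hline
$(m\Delta_1)^{O(m(\log m+\log\log\Delta_1))}$ & polynomial & arbitrary & \cite{RW}\\
\hline
$(m\Delta_1)^{O(m)}$ & polynomial & polynomially bounded & this work\\
\hline
\end{tabular}
\caption{Algorithms for \eqref{system}, up to factors $\poly(I)$}
\label{comparison_tab}
\end{table}

We take from \cite{GSM} the one-variable series of a group system and its recurrence, but we do not sum over vertices. The extreme exponent of such a series gives the optimum of a group relaxation in the sense of Gomory \cite{Gomory}. We show that $\varphi^{O(1)}$ adaptively chosen bases suffice to solve a fixed multiple of a feasible system. The resulting statement has no exponential factor in $m$ other than $\Delta$.

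\begin{theorem}\label{multiple_th}
From $A$ one can compute a positive integer $R=(2m+\log_2\Delta)^{O(1)}$ with the following property. Given $d\in\ZZ^m$, a deterministic algorithm either finds $x\in\ZZ^n_{\ge0}$ with $Ax=Rd$, or correctly reports that $Ay=d$ has no solution $y\in\ZZ^n_{\ge0}$. The whole computation takes time $\Delta n^2\varphi^{O(1)}$ and space $\varphi^{O(1)}$, where $\varphi$ is taken for the pair $(A,d)$.
\end{theorem}

The plan of guessing a residue and then alternating between cutting and averaging comes from Dadush, Eisenbrand \& Rothvoss \cite{DER}. They guess the residues of all $n$ variables, add cuts in $\RR^n$, and call an approximate integer programming algorithm that takes time $2^{O(n)}$. We guess only the image of the residue vector under $A$, and we call only group relaxations. Our averaging rule is Blackwell's \cite{Blackwell}. The step that makes the space polylogarithmic in $n$ is Lemma \ref{stages_lm}, which bounds the number of cuts by a pigeonhole argument.

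\subsection{Auxiliary facts on the columns of an integer matrix}\label{aux_subs}

The first lemma is the standard construction of an approximate barycentric spanner \cite{AK}.

\begin{lemma}\label{frame_lm}
Let $\SC\subset\ZZ^m$ be a finite set of short vectors, given as a list that can be scanned repeatedly. A frame of $\SC$ can be found with $\varphi^{O(1)}$ scans, time $\varphi^{O(1)}$ per scanned vector, and space $\varphi^{O(1)}$.
\end{lemma}
\begin{proof}
One scan finds a maximal linearly independent subset $V$. While some $v\in\SC$ has $|\xi_i(v)|>2$, replace $v_i$ by $v$. This multiplies $\det(V^\top V)$ by $\xi_i(v)^2>4$. This determinant is always a short positive integer, so there are $\varphi^{O(1)}$ replacements.
\end{proof}

We apply the lemma to the columns of $A$ and fix the result once and for all. It is a non-singular $m\times m$ submatrix $B$ with
\begin{equation}\label{basis_eq}
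\|B^{-1}a_j\|_\infty\le2\quad\text{for all }j,\qquad \delta:=|\det B|\le\Delta .
\end{equation}
For a positive integer $t$, each of the $\delta$ cosets of $B\ZZ^m$ has at most $(2t+1)^m$ points in $B[-t,t]^m$. Hence
\begin{equation}\label{box_eq}
\bigl|B[-t,t]^m\cap\ZZ^m\bigr|\le(2t+1)^m\delta .
\end{equation}
Let $k$ be the least positive integer with $2^k>(4k+1)^m\delta$. Then
$$
5\le k=O\bigl(m\log(2m)+\log\Delta\bigr),
$$
and in particular $k=\varphi^{O(1)}$. The next lemma follows Eisenbrand \& Shmonin \cite{ES}.

\begin{lemma}\label{relation_lm}
\begin{enumerate}
\item For any indices $j_1,\dots,j_k$, not necessarily distinct, there is a non-zero $e\in\{-1,0,1\}^k$ with $\sum_i e_ia_{j_i}=0$.
\item If \eqref{system} is feasible, then it has a solution with $\|x\|_0\le k$ and $\|x\|_\infty\le U$, where $U:=k(m\gamma)^{2m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{basis_eq}, the $2^k$ subset sums of $a_{j_1},\dots,a_{j_k}$ lie in $B[-2k,2k]^m$. By \eqref{box_eq}, two of them coincide. The difference of the two indicator vectors is the required $e$.

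Now take a solution $x$ with minimal support. If $\|x\|_0\ge k$, the first claim gives a non-zero $e\in\{-1,0,1\}^n$ with $Ae=0$, supported inside the support of $x$. Changing its sign if necessary, assume that $e$ has a negative component. Then $x+\min\{x_j\colon e_j=-1\}\cdot e$ is a solution with a smaller support, a contradiction.

Finally, we use the following theorem of \cite{Pap}. If a system of $m$ equations in $n'$ variables, with integer data at most $\gamma$ in absolute value, has a non-negative integer solution, then it has one with all components at most $n'(m\gamma)^{2m+1}$. We apply it to the columns in the support of $x$.
\end{proof}

\section{Proof of Theorem \ref{multiple_th}}\label{multiple_sec}

\subsection{The one-variable series of a group system in small space}

Let $H\in\ZZ^{m\times m}$ be a short non-singular matrix, and let $K,W=\varphi^{O(1)}$ be positive integers. For each $j$, let short numbers $u_j\in\ZZ_{\ge0}$ and $\omega_j\in\QQ$ satisfy $|\omega_j|u_j\le W$. We assume that they can be computed from $a_j$ in time $\varphi^{O(1)}$, so they need not be stored.

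A \emph{letter} is a pair $(j,q)$ of integers with $1\le j\le n$ and $0\le q\le u_j$. Its \emph{value} is $qa_j$, and its \emph{weight} is $\lceil q\omega_j\rceil$. A \emph{word} is a sequence of $K$ letters. Its value and weight are the sums of those of its letters.

\begin{lemma}\label{series_lm}
Let $z\in\ZZ^m$ be short. Among the words whose value is congruent to $z$ modulo $H\ZZ^m$, one can find a word of minimum weight, or report that there is no such word, in time $|\det H|\cdot n\cdot\varphi^{O(1)}$ and space $\varphi^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\GC=\ZZ^m/H\ZZ^m$, and let $g_j$ be the class of $a_j$. For $g\in\GC$, define
$$
\hat f_s(g;\tau)=\sum_\alpha\epsilon_{s,g,\alpha}\,e^{\alpha\tau},
$$
where $\epsilon_{s,g,\alpha}$ is the number of sequences of $s$ letters that have weight $\alpha$ and a value in the class $g$. Only integers $\alpha$ with $|\alpha|\le sW$ occur. Removing the last letter gives a recurrence of the kind used in \cite{GSM}:
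\begin{equation}\label{recurrence}
\hat f_s(g;\tau)=\sum_{j=1}^n\sum_{q=0}^{u_j}e^{\lceil q\omega_j\rceil\tau}\cdot\hat f_{s-1}(g-qg_j;\tau).
\end{equation}
Here $\hat f_0(0;\tau)=1$, and $\hat f_0(g;\tau)=0$ for $g\ne0$.

We cannot store these series for all $g$, so we diagonalize \eqref{recurrence}. For a character $\chi$ of $\GC$, put
$$
F_\chi(\tau)=\sum_{j=1}^n\sum_{q=0}^{u_j}\chi(g_j)^q\,e^{\lceil q\omega_j\rceil\tau}.
$$
By \eqref{recurrence}, $\sum_g\chi(g)\hat f_s(g;\tau)=F_\chi(\tau)^s$. By Fourier inversion,
\begin{equation}\label{inversion}
\hat f_K(g;\tau)=\frac1{|\GC|}\sum_\chi\overline{\chi(g)}\cdot F_\chi(\tau)^K .
\end{equation}
The Smith normal form $S=PHQ$ and the unimodular matrices $P,Q$ can be computed in polynomial time \cite{KB}. The characters are the maps $x\mapsto\exp(2\pi\mathrm{i}\,y^\top S^{-1}Px)$, for integer vectors $y$ with $0\le y_i<S_{ii}$. So they can be listed with a short counter.

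\emph{Precision.} Let $Z=\sum_j(u_j+1)$ be the number of letters. The norm of a series will mean the sum of the absolute values of its coefficients. This norm is submultiplicative, and $F_\chi$ has norm at most $Z$. Put
$$
\eta=\frac1{4(K+1)(Z+1)^K},
$$
which is a short number.

For fixed $j$ and $\alpha$, the integers $q$ with $\lceil q\omega_j\rceil=\alpha$ form an interval. So the contribution of $j$ to a coefficient of $F_\chi$ is a geometric sum with ratio $\zeta=\chi(g_j)$. Either $\zeta=1$, or $|\zeta-1|\ge4/|\GC|$. In both cases the closed formula for the sum can be evaluated to any short precision in time $\varphi^{O(1)}$. Therefore one scan of the columns gives a series $\tilde F_\chi$, with short dyadic complex coefficients, within distance $\eta$ of $F_\chi$.

We compute $\tilde F_\chi^K$ exactly. It is within distance $K(Z+1)^{K-1}\eta$ of $F_\chi^K$. We also approximate $\overline{\chi(g)}$ within $\eta$. Then each summand of \eqref{inversion} has error at most $(K+1)(Z+1)^K\eta=1/4$, and so has their average. We keep only a running sum over $\chi$, and round it at the end. This yields all the integers $\epsilon_{K,g,\alpha}$ for the class $g$ of $z$, within the stated time and space. The least $\alpha$ with $\epsilon_{K,g,\alpha}>0$ is the minimum weight.

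\emph{Finding a word.} Restricting the first letter to a range of indices $j$, or to one $j$ and a range of $q$, changes only one factor in \eqref{inversion}. The same computation applies to the restricted count. So binary search finds the first letter of an optimal word. We subtract its value and weight and continue with $K-1$ letters. In total, \eqref{inversion} is evaluated $\varphi^{O(1)}$ times.
\end{proof}

\subsection{Relaxed representations and their scores}

Let $U$ be the bound of Lemma \ref{relation_lm} for the system $Ay=d$, and put $\lambda=\lfloor\log_2U\rfloor$. A \emph{candidate} is a pair $(j,l)$ with $1\le j\le n$ and $0\le l\le\lambda$. We call $l$ its \emph{level}, and we use the same symbol for a candidate and for its vector $2^la_j$.

Fix linearly independent candidates $V=(v_1,\dots,v_r)$, where $v_i=2^{l_i}a_{j_i}$ and $r\ge1$. Let $\LC_V$ be the lattice generated by the unscaled columns $a_{j_1},\dots,a_{j_r}$. Fix also a short vector $w\in\QQ^r_{\ge0}$ with $\|w\|_\infty=1$.

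\begin{definition}
A \emph{term} is a vector $qa_j\in4\Pi_V$, where $q$ is an integer with $0\le q\le U$. A \emph{$K$-representation} of $z\in\ZZ^m$ is an expression
$$
z=t_1+\dots+t_K+\rho,
$$
where $t_1,\dots,t_K$ are terms and $\rho\in\LC_V$. Its \emph{remainder} is $\rho$, and its \emph{score} is $\langle w,\xi(\rho)\rangle$. We denote the largest score by $\psi_K(z)$, and put $\psi_K(z)=-\infty$ if $z$ has no $K$-representation.
\end{definition}

The zero vector is a term, so $\psi_K$ is non-decreasing in $K$. Adding representations gives
\begin{equation}\label{superadditive}
\psi_{K+K'}(z+z')\ge\psi_K(z)+\psi_{K'}(z').
\end{equation}
Moreover,
\begin{equation}\label{elementary}
\psi_0(v_i)=w_i,\qquad \psi_1(t)\ge0\quad\text{for every term }t .
\end{equation}
A vector $\rho\in\LC_V$ with $\xi(\rho)\ge0$ is a non-negative integer combination of $a_{j_1},\dots,a_{j_r}$. Hence a representation of $z$ with such a remainder gives a non-negative integer solution of $Ax=z$.

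\begin{lemma}\label{score_lm}
Let $z\in\ZZ^m$ be short, and let $K,1/\varepsilon=\varphi^{O(1)}$ be positive integers. In time $\Delta n\varphi^{O(1)}$ and space $\varphi^{O(1)}$, one can find a $K$-representation of $z$ with score at least $\psi_K(z)-\varepsilon$, or report that $\psi_K(z)=-\infty$.
\end{lemma}
\begin{proof}
If $z\notin\spn V$, there is no representation. Otherwise, complete $a_{j_1},\dots,a_{j_r}$ to a non-singular $m\times m$ submatrix $H$ of $A$. Then $|\det H|\le\Delta$ and $H\ZZ^m\cap\spn V=\LC_V$.

Let $u_j$ be the largest integer $q\le U$ with $qa_j\in4\Pi_V$. Put $\omega_j=(K/\varepsilon)\langle w,\xi(a_j)\rangle$ if $a_j\in\spn V$. For the other columns $u_j=0$, and we put $\omega_j=0$. Then $|\omega_j|u_j\le W:=4mK/\varepsilon$.

The words with value congruent to $z$ modulo $H\ZZ^m$ are exactly the $K$-representations of $z$. The score of a word equals
$$
\langle w,\xi(z)\rangle-\frac\varepsilon K\sum_{(j,q)}q\omega_j ,
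$$
where the sum runs over its letters. The weight of the word exceeds this sum by an amount in $[0,K)$. So a word of minimum weight, found by Lemma \ref{series_lm}, has score at least $\psi_K(z)-\varepsilon$.
\end{proof}

\begin{definition}
A candidate $v$ \emph{passes the test $(V,w)$} if the algorithm of Lemma \ref{score_lm}, run with $z=d-v$, $K=k$ and $\varepsilon=1/(2k)$, returns a representation with score at least $-1/(2k)$.
\end{definition}

That algorithm is deterministic, so this property is well defined. By Lemma \ref{score_lm},
\begin{equation}\label{test_eq}
\psi_k(d-v)\ge0\ \Longrightarrow\ v\text{ passes}\ \Longrightarrow\ \psi_k(d-v)\ge-\frac1{2k}.
\end{equation}
A test depends only on $A$, $d$, $V$ and $w$. In particular, running one test never calls another.

\subsection{The algorithm}

Put
$$
K_0=k^2+k,\qquad T=1296\,m^3k^4,\qquad R=kT .
$$
These numbers depend only on $A$, and $R=(2m+\log_2\Delta)^{O(1)}$. If $d=0$, we output $x=0$. Otherwise the algorithm keeps a list of tests, which is initially empty, and works in stages. Stage $s$ is the following.

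\begin{enumerate}
\item Let $\SC_s$ be the set of candidates that pass all stored tests. This set is not stored: we scan it by listing all candidates and running the tests. If $\SC_s$ contains no non-zero vector, reject. Otherwise, find a frame $V=(v_1,\dots,v_r)$ of $\SC_s$ by Lemma \ref{frame_lm}.
\item Put $D_0=0\in\QQ^r$. For $t=1,\dots,T$, perform the following round.
\begin{enumerate}
\item Put $w=D_{t-1}^+/\|D_{t-1}^+\|_\infty$ if $D_{t-1}^+\ne0$, and $w=\BUnit$ otherwise. Apply Lemma \ref{score_lm} with $z=kd$, $K=K_0$ and $\varepsilon=1/4$.
\item If it returns a representation with score at least $1/4$, keep this representation. Denote its remainder by $\rho_t$, and put
$$
D_t=D_{t-1}+\frac1{4m}\BUnit-\xi(\rho_t).
$$
\item Otherwise, the stage is \emph{interrupted}. Store the test $(V,w)$, and \emph{mark} one candidate $v_i$ with $w_i=1$. If $k(\lambda+1)$ tests are now stored, reject. If not, start stage $s+1$.
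\end{enumerate}
\item If all $T$ rounds are completed, add up the $T$ representations. This gives a representation of $Tkd=Rd$. If its remainder has non-negative coordinates, output the corresponding solution of $Ax=Rd$. Otherwise, reject.
\end{enumerate}

Any output is a correct solution. It remains to show that the algorithm does not reject when $Ay=d$ is feasible. So, in the next two subsections, we fix by Lemma \ref{relation_lm} a vector
$$
y\in\ZZ^n_{\ge0}\quad\text{with}\quad Ay=d,\quad\|y\|_0\le k,\quad\|y\|_\infty\le U .
$$

\subsection{Why does a completed stage give a solution?}

\begin{lemma}\label{invariant_lm}
At every stage $s$, the set $\SC_s$ contains all candidates $(j,l)$ with $2^l\le y_j$. For the frame of this stage and every $w$, we have $\psi_k(d)\ge0$ and $\|\xi(d)\|_\infty\le4k$.
\end{lemma}
\begin{proof}
The first claim is trivial for $s=1$. Assume it for $s$, and let $V$ be the frame of stage $s$.

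If $y_j\ge1$, take $l$ with $2^l\le y_j<2^{l+1}$. Then $2^la_j\in\SC_s\subseteq2\Pi_V$, so $qa_j$ is a term for every $q\in\{0,\dots,y_j\}$. Hence $d=\sum_jy_ja_j$ is a sum of at most $k$ terms, which proves the second claim.

For any $(j,l)$ with $2^l\le y_j$, replacing $y_j$ by $y_j-2^l$ shows that $d-2^la_j$ is also a sum of at most $k$ terms. Thus $\psi_k(d-2^la_j)\ge0$ for every $w$. By \eqref{test_eq}, this candidate passes any test stored at stage $s$, so it belongs to $\SC_{s+1}$.
\end{proof}

Since $d\ne0$, the lemma shows that the algorithm does not reject in Step 1. The next lemma shows the same for Step 3.

\begin{lemma}\label{average_lm}
If a stage completes all $T$ rounds, then $\xi(\rho_1+\dots+\rho_T)\ge0$.
\end{lemma}
\begin{proof}
Put $h_t=\frac1{4m}\BUnit-\xi(\rho_t)$, so that $D_t=D_{t-1}+h_t$. The vector $\rho_t$ equals $kd$ minus $K_0$ terms. By Lemma \ref{invariant_lm} and $k\ge5$,
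$$
\|h_t\|_\infty\le1+4k^2+4K_0=8k^2+4k+1\le9k^2 .
$$
For the vector $w$ of round $t$, we have $\langle w,\BUnit\rangle\le m$ and $\langle w,\xi(\rho_t)\rangle\ge1/4$. Hence $\langle w,h_t\rangle\le0$. Since $D_{t-1}^+$ is a non-negative multiple of $w$, also $\langle D_{t-1}^+,h_t\rangle\le0$. Using $D_t\le D_{t-1}^++h_t$, we obtain
$$
\|D_t^+\|_2^2\le\|D_{t-1}^++h_t\|_2^2\le\|D_{t-1}^+\|_2^2+81mk^4 .
$$
Therefore $\|D_T^+\|_2\le9k^2\sqrt{mT}=324\,m^2k^4=T/(4m)$. It follows that
$$
\xi(\rho_1+\dots+\rho_T)=\frac T{4m}\BUnit-D_T\ge0 . \qedhere
$$
\end{proof}

\subsection{Why are there few stages?}

A test may eliminate only a few candidates, and there are $n(\lambda+1)$ of them. Nevertheless, the number of stages is small, because a short relation between marked candidates would contradict the earliest of their tests.

\begin{lemma}\label{stages_lm}
For each level $l$, at most $k-1$ stages mark a candidate of level $l$.
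\end{lemma}
\begin{proof}
Suppose that stages $s_1<\dots<s_k$ mark candidates $p_1,\dots,p_k$ of the same level $l$. Each $p_i$ is $2^l$ times a column of $A$. By Lemma \ref{relation_lm}, $\sum_ie_ip_i=0$ for some non-zero $e\in\{-1,0,1\}^k$. Let $i_0$ be the first index with $e_{i_0}\ne0$. We may assume that $e_{i_0}=1$. Put
$$
I_+=\{i>i_0\colon e_i=1\},\qquad I_-=\{i>i_0\colon e_i=-1\}.
$$
Then $\sum_{i\in I_-}p_i=p_{i_0}+\sum_{i\in I_+}p_i$, and so
\begin{equation}\label{exchange}
kd=(k-|I_-|)\,d+\sum_{i\in I_-}(d-p_i)+\sum_{i\in I_+}p_i+p_{i_0}.
\end{equation}

Let $(V,w)$ be the test stored at stage $s_{i_0}$. In the rest of the proof, terms and scores refer to this pair. The stage was interrupted, so Lemma \ref{score_lm} gives
\begin{equation}\label{interrupted}
\psi_{K_0}(kd)<\frac14+\frac14=\frac12 .
\end{equation}
On the other hand, each summand of \eqref{exchange} has a good representation.
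\begin{itemize}
\item By Lemma \ref{invariant_lm}, $\psi_k(d)\ge0$.
\item For $i\in I_-$, the candidate $p_i$ belongs to $\SC_{s_i}$, and $s_i>s_{i_0}$. So it passes the test $(V,w)$, and $\psi_k(d-p_i)\ge-1/(2k)$ by \eqref{test_eq}.
\item For $i\in I_+$, we have $p_i\in\SC_{s_i}\subseteq\SC_{s_{i_0}}\subseteq2\Pi_V$ and $2^l\le U$. So $p_i$ is a term, and $\psi_1(p_i)\ge0$ by \eqref{elementary}.
\item The candidate $p_{i_0}$ is a vector of $V$ whose component of $w$ equals $1$. So $\psi_0(p_{i_0})=1$ by \eqref{elementary}.
\end{itemize}
These representations use at most $k^2+|I_+|\le K_0$ terms in total. By \eqref{superadditive},
$$
\psi_{K_0}(kd)\ge1-\frac{|I_-|}{2k}>\frac12 ,
$$
which contradicts \eqref{interrupted}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{multiple_th}}

Suppose that $Ay=d$ is feasible. By Lemma \ref{stages_lm}, at most $(k-1)(\lambda+1)$ stages are interrupted, so the algorithm does not reject in Step 2. Some stage is therefore completed, and by Lemma \ref{average_lm} it outputs a solution of $Ax=Rd$. Thus a rejection correctly reports that $Ay=d$ is infeasible.

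The following estimates hold for every $d$, feasible or not. There are at most $k(\lambda+1)=\varphi^{O(1)}$ stages, and all frames are short. Within a stage, the vectors $D_t$ have the common denominator $4m\det(V^\top V)$ and short numerators. So all vectors $w$ are short. The algorithm stores only the tests, the representations of the current stage, and the data of one call to each of Lemmas \ref{frame_lm} and \ref{score_lm}. This takes space $\varphi^{O(1)}$.

One scan of $\SC_s$ runs $\varphi^{O(1)}$ tests on each of the $n(\lambda+1)$ candidates, and so takes time $\Delta n^2\varphi^{O(1)}$. A stage consists of $\varphi^{O(1)}$ scans and at most $T=\varphi^{O(1)}$ further calls to Lemma \ref{score_lm}. This proves Theorem \ref{multiple_th}. \qed

\section{Proof of Theorem \ref{main_th}}\label{main_sec}

\subsection{Splitting off the residue}

Let $R$ be the integer of Theorem \ref{multiple_th}. Put $N=4kR+1$ and
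$$
\mathcal{B}=B[-2kR,2kR]^m\cap\ZZ^m .
$$
By \eqref{box_eq}, $|\mathcal{B}|\le N^m\delta$. This set can be listed in space $\varphi^{O(1)}$. Indeed, we list the classes of $\ZZ^m/B\ZZ^m$ using the Smith normal form, and take the representative of each class in $B[0,1)^m$. We add to it the vectors $Bz$ with $z\in\{-2kR,\dots,2kR\}^m$, and discard the sums outside $\mathcal{B}$.

For every $b^0\in\mathcal{B}$ such that $d=(b-b^0)/R$ is an integer vector, we run two searches.
\begin{enumerate}
\item Apply Lemma \ref{series_lm} with $H=NB$, $z=b^0$, $K=k$, $W=1$, $u_j=R-1$ and $\omega_j=0$.
\item Apply Theorem \ref{multiple_th} to $d$.
\end{enumerate}

Suppose that the first search finds a word with value $z'$. By \eqref{basis_eq}, $z'\in\mathcal{B}$. The vector $B^{-1}(z'-b^0)$ belongs to $N\ZZ^m$ and has $l_\infty$-norm at most $4kR<N$, so $z'=b^0$. Thus the word gives $x'\in\ZZ^n_{\ge0}$ with $Ax'=b^0$. If the second search also finds $x''\in\ZZ^n_{\ge0}$ with $Ax''=Rd$, we output $x'+x''$, which solves \eqref{system}. If no $b^0$ succeeds in both searches, we report infeasibility.

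To see that this report is correct, suppose that \eqref{system} is feasible. By Lemma \ref{relation_lm}, it has a solution $x^*$ with $\|x^*\|_0\le k$. Divide its components by $R$ with remainder:
$$
x^*=x^0+Ry,\qquad x^0\in\{0,\dots,R-1\}^n,\quad y\in\ZZ^n_{\ge0}.
$$
Then $\|x^0\|_0\le k$, so $b^0=Ax^0$ is the value of a word and belongs to $\mathcal{B}$. For this $b^0$ we have $d=Ay$. Hence both searches succeed.

\subsection{What are the total time and space?}

All vectors $d$ are short, and the space is reused for each $b^0$. So the work space is $\varphi^{O(1)}$.

For one $b^0$, the first search takes time $N^m\delta\cdot n\varphi^{O(1)}$, and the second takes time $\Delta n^2\varphi^{O(1)}$. There are at most $N^m\delta$ choices of $b^0$, and $\delta\le\Delta$. The total time is therefore at most
$$
N^{2m}\cdot\Delta^2\cdot n^2\cdot\varphi^{O(1)} .
$$
Since $N=O(m^3k^6)=(2m+\log_2\Delta)^{O(1)}$, Theorem \ref{main_th} follows. \qed

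\subsection{Proof of Corollary \ref{main_cor}}

The first bound follows from $\Delta\le(\sqrt m\,\Delta_1)^m$.

For the second bound, let $\beta$ be an integer. The condition $c^\top x\le\beta$ is expressed by one more row and one slack variable:
$$
A'=\begin{pmatrix}A&0\\c^\top&1\end{pmatrix},\qquad b'=\begin{pmatrix}b\\\beta\end{pmatrix}.
$$
The matrix $A'$ has rank $m+1$. Expanding along the last row shows that its maximal minors are at most $(m+1)C\Delta$ in absolute value. For $\beta$ of encoding length $(\varphi+\log_2C)^{O(1)}$, Theorem \ref{main_th} solves this system within the claimed bounds. Here we use $(\ln C)^p\le p!\,C$ to absorb all powers of $\log C$.

We first find a feasible solution $x'$ of \eqref{system}, if there is one. The program is then unbounded if and only if $Ay=0$, $c^\top y\le-1$ has a solution $y\in\ZZ^n_{\ge0}$, which is one more system of the above type. If the program is bounded, then $\LP$ is attained at a vertex, and Cramer's rule gives $|\LP|\le mC\cdot m!\,\gamma^m$. Binary search for $\beta$ between $-mC\cdot m!\,\gamma^m$ and $c^\top x'$ finds an optimal solution with $(\varphi+\log_2C)^{O(1)}$ calls.

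For the third bound, compute in polynomial time an optimal basis of the linear relaxation, with vertex $x^*$ and reduced costs $\bar c\ge0$. The reduced costs vanish on the basis, and $c^\top x=\LP+\bar c^\top x$ whenever $Ax=b$. By the proximity theorem of \cite{EW}, there is an optimal integer solution $z$ with
$$
\|z-x^*\|_1\le\Gamma:=m(2m\Delta_1+1)^m .
$$
In particular, the non-basic components of $z$ sum to at most $\Gamma$.

Let $\mu$ be the largest $\bar c_j$ with $z_j>0$, or $0$ if $z=0$. Then $\mu\le\bar c^\top z=\OPT-\LP$. We try all possible values of $\mu$, of which there are at most $n+1$, and return the best solution found. For a given $\mu$, delete the columns with $\bar c_j>\mu$. The basis survives, so the rank is still $m$.

If $\mu=0$, every solution of the remaining system is optimal. Otherwise, use the second bound to minimize with the costs
$$
c'_j=\Bigl\lceil\frac{\Gamma\bar c_j}{\varepsilon\mu}\Bigr\rceil\le\frac\Gamma\varepsilon .
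$$
For the correct $\mu$, the resulting solution $x$ satisfies
$$
\bar c^\top x\le\frac{\varepsilon\mu}\Gamma\,c'^\top x\le\frac{\varepsilon\mu}\Gamma\,c'^\top z\le\bar c^\top z+\varepsilon\mu .
$$
The last inequality holds because $c'$ vanishes on the basis. Adding $\LP$ to both sides gives the claim. \qed

\subsection{Proof of Corollary \ref{implicit_cor}}

For cutting stock, we may assume that every item fits into a bin. Index the columns by the vectors $p\in\{0,\dots,h\}^m$. The column with index $p$ is $p$ itself if the corresponding items fit into one bin, and it is zero otherwise. Let $b$ be the vector of multiplicities. Then $n=(h+1)^m$ and $\Delta_1\le h$.

For multicolouring, index the columns by the vertex subsets. A column is the indicator vector of its subset if the subset is independent, and it is zero otherwise. Then $n=2^m$ and $\Delta_1=1$.

In both cases all unit vectors are columns, so the rank is $m$. The required number of bins or colours is the minimum of $\BUnit^\top x$ subject to \eqref{system}. Each column can be generated in time $\poly(I)$, and $\varphi=\poly(I)$. Both claims now follow from the second bound of Corollary \ref{main_cor} with $C=1$. \qed

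\begin{thebibliography}{99}

\bibitem{AK} B.~Awerbuch and R.~Kleinberg, \emph{Adaptive routing with end-to-end feedback: distributed learning and geometric approaches}, Proc. STOC 2004, 45--53.

\bibitem{Blackwell} D.~Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{CMZ} L.~Chen, Y.~Mao, and G.~Zhang, \emph{Bounded integer programming in almost $N^{2d}$ time}, arXiv:2610.25955 (2026).

\bibitem{DDHSW} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt, and K.~W\k{e}grzycki, \emph{A simple algorithm for counting solutions to integer programs}, arXiv:2610.19200 (2026).

\bibitem{DER} D.~Dadush, F.~Eisenbrand, and T.~Rothvoss, \emph{From approximate to exact integer programming}, Proc. IPCO 2023.

\bibitem{ES} F.~Eisenbrand and G.~Shmonin, \emph{Carath\'eodory bounds for integer cones}, Oper. Res. Lett. \textbf{34} (2006), 564--568.

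\bibitem{EW} F.~Eisenbrand and R.~Weismantel, \emph{Proximity results and faster algorithms for integer programming using the Steinitz lemma}, ACM Trans. Algorithms \textbf{16} (2020), Article 5.

\bibitem{Gomory} R.~E.~Gomory, \emph{On the relation between integer and noninteger solutions to linear programs}, Proc. Natl. Acad. Sci. USA \textbf{53} (1965), 260--265.

\bibitem{Komlos} D.~Gribanov, T.~Khayaleyev, M.~Cherniavskii, M.~Klimenko, D.~Malyshev, and S.~Moiseev, \emph{Algorithms for standard-form ILP problems via Koml\'os' discrepancy setting}, arXiv:2604.09806 (2026).

\bibitem{GSM} D.~V.~Gribanov, I.~A.~Shumilov, and D.~S.~Malyshev, \emph{A faster algorithm for counting the integer points number in $\Delta$-modular polyhedra (corrected version)}, arXiv preprint, first posted in 2021.

\bibitem{HOT} H.~Hirai, R.~Oshiro, and K.~Tanaka, \emph{Counting integral points in polytopes via numerical analysis of contour integration}, Math. Oper. Res. \textbf{45} (2020).

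\bibitem{JR} K.~Jansen and L.~Rohwedder, \emph{On integer programming, discrepancy, and convolution}, Math. Oper. Res. \textbf{48} (2023), 1481--1495.

\bibitem{Kane} D.~M.~Kane, \emph{Unary subset-sum is in logspace}, arXiv:1012.1336 (2010).

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem{KPW} D.~Knop, M.~Pilipczuk, and M.~Wrochna, \emph{Tight complexity lower bounds for integer linear programming with few constraints}, ACM Trans. Comput. Theory \textbf{12} (2020), Article 19.

\bibitem{LN} D.~Lokshtanov and J.~Nederlof, \emph{Saving space by algebraization}, Proc. STOC 2010, 321--330.

\bibitem{Pap} C.~H.~Papadimitriou, \emph{On the complexity of integer programming}, J. ACM \textbf{28} (1981), 765--768.

\bibitem{RW} L.~Rohwedder and K.~W\k{e}grzycki, \emph{Space-efficient algorithm for integer programming with few constraints}, arXiv:2409.03681 (2024).

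\end{thebibliography}

\end{document}
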